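\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\id}{id}

\title{An elementary proof of bifurcation for a class of strongly indefinite elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A theorem of Waterstraat detects bifurcation for a class of strongly indefinite elliptic systems by comparing their coefficients with the Dirichlet eigenvalues of the domain. We give a short self-contained proof, based on Galerkin approximation, gradient descent and a dimension count. It needs neither the spectral flow nor an abstract bifurcation theorem. It also requires no second derivatives of the nonlinearity and allows equality in the comparison.
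\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb{R}^N$ be a smooth bounded domain and let $I=[0,1]$. This note is concerned with the Dirichlet problems
\begin{equation}\label{sys}
\left\{
\begin{aligned}
-\Delta u&= b_\lambda(x)u+c_\lambda(x)v+G'_v(\lambda,x,u,v)&&\text{in }\Omega,\\
-\Delta v&= a_\lambda(x)u+b_\lambda(x)v+G'_u(\lambda,x,u,v)&&\text{in }\Omega,\\
u&=v=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\lambda\in I$ and the partial derivatives $G'_u$, $G'_v$ of $G$ vanish faster than linearly at $(u,v)=0$. Thus $0$ is a solution for every $\lambda$, and the linearisation at this solution is
\begin{equation}\label{lin}
\left\{
\begin{aligned}
-\Delta u&= b_\lambda(x)u+c_\lambda(x)v&&\text{in }\Omega,\\
-\Delta v&= a_\lambda(x)u+b_\lambda(x)v&&\text{in }\Omega,\\
u&=v=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Solutions are understood in the weak sense. We call $\lambda^\ast\in I$ a \textit{bifurcation point} if $(\lambda^\ast,0)$ is a limit in $I\times H^1_0(\Omega,\mathbb{R}^2)$ of pairs $(\lambda,z)$ for which $z=(u,v)\neq0$ solves \eqref{sys}.

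The solutions of \eqref{sys} are the critical points of functionals whose Morse indices are infinite. Hence the classical principle that a change of the Morse index forces bifurcation (cf.\ \cite{MW}, \cite{SW}) does not apply directly. Szulkin \cite{Szulkin} treated constant coefficients and linear dependence on $\lambda$ by an infinite dimensional Morse theory. For general coefficients, Waterstraat obtained in \cite[Thm.~4.2]{W}, the main result of that paper, a criterion which only involves the coefficients at $\lambda=0,1$ and the Dirichlet eigenvalues of $\Omega$. His proof combines a formula for the spectral flow of systems with constant coefficients, a comparison principle for the spectral flow \cite{PW}, and the bifurcation theorem of Fitzpatrick, Pejsachowicz and Recht \cite{FPR}. The short proof of the latter theorem in \cite{PW} rests in turn on a Lyapunov--Schmidt reduction and on Conley index theory. Janczewska, M\"ockel and Waterstraat \cite{JMW} later refined the criterion along the same route.

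Our purpose is to prove Waterstraat's criterion, in the slightly stronger form of Theorem \ref{main}, without any of these tools. We restrict the functionals to the span of finitely many eigenfunctions of the Laplacian. If there is no bifurcation, the restrictions have the same Morse index at $\lambda=0$ and $\lambda=1$, whereas a dimension count shows that these indices differ. Apart from calculus and linear algebra, we use only the Sobolev and Rellich embeddings, the Fredholm alternative, the eigenfunction basis of the Laplacian and the homology of spheres.

The ideas behind the argument have well known sources. The comparison with multiples of the identity matrix is taken from \cite{W}. The Galerkin estimate in Proposition \ref{galerkin} is standard in Conley index theory on Hilbert spaces \cite{GIP}, and was used for $C^1$ functionals in \cite{IR}. Lemma \ref{finite} is a quantitative form of the classical principle mentioned above, and its proof is modelled on Conley's continuation argument \cite{Conley}. Related index pairs made from sublevel sets appear in \cite{GM} and \cite{YN}, and pairs of sublevel sets are compared by descending back and forth in the parameter in \cite{ABH}. The simplification here comes from one explicit pair, $\{g\leq\varphi\}\supset\{g\leq-\varphi\}$ for a bump function $\varphi$. For this pair, continuation is carried out by a single step of gradient descent, so that no flow and no reduction are needed.

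Section 2 sets up the functionals. In Section 3 we show that the Morse indices of their Galerkin approximations agree unless there is bifurcation, and Section 4 contains the main theorem.

\section{The variational setting for \eqref{sys}}
We write $G'=(G'_u,G'_v)$ and make the following assumptions.
\begin{itemize}
\item[(H1)] The functions $a,b,c$ are continuous on $I\times\overline\Omega$, and $G$, $G'$ are continuous on $I\times\overline\Omega\times\mathbb{R}^2$.
\item[(H2)] $G'$ is bounded, and $G'(\lambda,x,\xi)=o(|\xi|)$ as $\xi\to0$, uniformly in $(\lambda,x)$.
\end{itemize}
These follow from the first two of the four assumptions (A1)--(A4) of \cite{W}. The other two concern second derivatives of $G$ and will not be needed. Subtracting $G(\lambda,x,0)$, we may suppose that $G(\lambda,x,0)=0$.

Let $E=H^1_0(\Omega,\mathbb{R}^2)$ with the scalar product $\langle z,w\rangle=\int_\Omega\nabla z\cdot\nabla w\,dx$. We define the isometric involution $T$ of $E$, the matrices $A_\lambda(x)$ and the selfadjoint operators $L_\lambda$ by
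\[
T(u,v)=(v,u),\qquad A_\lambda=-\begin{pmatrix}a_\lambda&b_\lambda\\ b_\lambda&c_\lambda\end{pmatrix},\qquad
\langle L_\lambda z,w\rangle=\langle Tz,w\rangle+\int_\Omega A_\lambda z\cdot w\,dx.
\]
Then $L_\lambda$ is norm continuous in $\lambda$, and $L_\lambda-T$ is compact by Rellich's theorem. By the Fredholm alternative, $L_\lambda$ is invertible if and only if \eqref{lin} has only the trivial solution. The solutions of \eqref{sys} are the critical points of
\[
f_\lambda(z)=\frac12\langle L_\lambda z,z\rangle-\int_\Omega G(\lambda,x,z)\,dx,
\]
whose gradient is $\nabla f_\lambda(z)=Tz+K(\lambda,z)$, where $\langle K(\lambda,z),w\rangle=\int_\Omega(A_\lambda z-G'(\lambda,x,z))\cdot w\,dx$. We need two standard properties.
\begin{itemize}
\item[(F1)] If $\lambda_j\to\lambda$ and $z_j\to z$ weakly in $E$, then $K(\lambda_j,z_j)\to K(\lambda,z)$ in norm.
\item[(F2)] $\nabla f_\lambda(z)=L_\lambda z+o(\|z\|)$ as $z\to0$, uniformly in $\lambda$.
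\end{itemize}
For (F1), note that $z_j\to z$ in $L^2$ by Rellich's theorem. Since $G'$ is bounded and continuous, it follows that $G'(\lambda_j,\cdot,z_j)\to G'(\lambda,\cdot,z)$ in $L^2$. For (F2), choose $p>1$ such that $E$ embeds into $L^{2p}$. By (H2), for every $\varepsilon>0$ there is $C_\varepsilon$ such that $|G'(\lambda,x,\xi)|\leq\varepsilon|\xi|+C_\varepsilon|\xi|^p$, and so $\|G'(\lambda,\cdot,z)\|_{L^2}=o(\|z\|)$.

In particular, $f$ and $\nabla f$ are continuous on $I\times E$, and $f_\lambda(z)\to0$ as $z\to0$, uniformly in $\lambda$. Moreover, (F2) shows that $\lambda$ is not a bifurcation point if $L_\lambda$ is invertible.

Finally, let $0<\kappa_1\leq\kappa_2\leq\ldots$ be the Dirichlet eigenvalues of $-\Delta$ on $\Omega$, with $L^2$-orthonormal eigenfunctions $e_1,e_2,\ldots$. Let $E_n$ be the span of the vectors $(e_j,\pm e_j)$, $j\leq n$, and let $P_n$ be the orthogonal projection onto $E_n$. Then $T(E_n)=E_n$, and $P_nz\to z$ for every $z\in E$.

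\section{Morse index and bifurcation for \eqref{sys}}
The \textit{Morse index} $m(q)$ of a quadratic form $q$ on a finite dimensional space is the largest dimension of a subspace on which $q$ is negative definite. The following lemma contains all the topology that we need.

\begin{lemma}\label{finite}
Let $g_\lambda$, $\lambda\in I$, be $C^1$ functions on a finite dimensional Euclidean space $X$ such that $g_\lambda(z)$ and $\nabla g_\lambda(z)$ are continuous in $(\lambda,z)$, and such that $g_0$, $g_1$ are quadratic forms. Let $0<\rho<r$ and $\varphi(z)=\chi(|z|)$, where $\chi$ is a non-increasing $C^1$ function which is constant on $[0,\rho]$ and zero on $[r,\infty)$. Suppose that, for all $\lambda\in I$,
\begin{equation}\label{hyp}
|g_\lambda(z)|<\varphi(z)\quad\text{if }|z|\leq\rho,\qquad\quad
|\nabla\varphi(z)|<|\nabla g_\lambda(z)|\quad\text{if }\rho\leq|z|\leq r.
\end{equation}
Then $g_0$ and $g_1$ are non-degenerate and $m(g_0)=m(g_1)$.
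\end{lemma}

\begin{proof}
Let $B=\{|z|\leq r\}$ and $\psi^\pm_\lambda=g_\lambda\pm\varphi$, and consider the compact sets
\[
N_\lambda=\{z\in B:\psi^-_\lambda(z)\leq0\}\ \supset\ M_\lambda=\{z\in B:\psi^+_\lambda(z)\leq0\}.
\]
Let $Q_\lambda$ be $N_\lambda$ with $M_\lambda$ collapsed to a base point $\ast$, which is an additional isolated point if $M_\lambda$ is empty. We call a continuous map $F:X\to X$ \textit{$(\mu,\nu)$-admissible} if, for both signs,
\[
z\in B,\ \psi^\pm_\mu(z)\leq0\quad\Longrightarrow\quad\psi^\pm_\nu(F(z))\leq0.
\]
Such a map induces a pointed map $Q_\mu\to Q_\nu$, which sends $[z]$ to $[F(z)]$ if $|F(z)|\leq r$ and to $\ast$ if $|F(z)|\geq r$. The two rules agree when $|F(z)|=r$, because $\varphi=0$ on $\partial B$ and hence $N_\nu\cap\partial B\subset M_\nu$. So the induced map is continuous. In the same way, a homotopy of admissible maps induces a homotopy.

\medskip\noindent\textit{Step 1: a short descent step is admissible.}
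If $z\in B$ and $\psi^\pm_\lambda(z)=0$, then $|z|>\rho$ by the first inequality in \eqref{hyp}, and the second one gives
\begin{equation}\label{trans}
\langle\nabla\psi^\pm_\lambda(z),\nabla g_\lambda(z)\rangle\geq|\nabla g_\lambda(z)|\bigl(|\nabla g_\lambda(z)|-|\nabla\varphi(z)|\bigr)>0.
\end{equation}
We claim that there is $\tau>0$ such that, for both signs and all $\lambda\in I$ and $0<s\leq\tau$,
\begin{equation}\label{descent}
z\in B,\ \psi^\pm_\lambda(z)\leq0\quad\Longrightarrow\quad\psi^\pm_\lambda(z-s\nabla g_\lambda(z))<0.
\end{equation}
Otherwise, for one of the signs, there are $\lambda_j\to\lambda$, $z_j\to z\in B$ and positive $s_j\to0$ with
\[
\psi^\pm_{\lambda_j}(z_j)\leq0\leq\psi^\pm_{\lambda_j}(z_j-s_j\nabla g_{\lambda_j}(z_j)).
\]
In the limit $\psi^\pm_\lambda(z)=0$, and the mean value theorem yields $\langle\nabla\psi^\pm_\lambda(z),\nabla g_\lambda(z)\rangle\leq0$. This contradicts \eqref{trans}.

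Put $F_\lambda=\id-\tau\nabla g_\lambda$. There is $h>0$ such that $F_\lambda$ is $(\mu,\nu)$-admissible whenever $|\mu-\lambda|\leq h$ and $|\nu-\lambda|\leq h$. Otherwise, passing to a limit again, we would find $\lambda\in I$ and $z\in B$ with $\psi^\pm_\lambda(z)\leq0\leq\psi^\pm_\lambda(F_\lambda(z))$ for one of the signs, contrary to \eqref{descent}.

\medskip\noindent\textit{Step 2: the reduced homology of $Q_0$ injects into that of $Q_1$.}
For $|\mu-\lambda|\leq h$, the single map $F=F_\lambda$ induces maps $Q_\lambda\to Q_\mu\to Q_\lambda$. Their composition sends $[z]$ to $[F(F(z))]$ if $F(z)$ and $F(F(z))$ lie in $B$, and to $\ast$ otherwise. Thus it does not depend on $\mu$. For $\mu=\lambda$ both maps are homotopic to the identity, since $\id-s\nabla g_\lambda$ is $(\lambda,\lambda)$-admissible for $0\leq s\leq\tau$ by \eqref{descent}. Consequently, $Q_\lambda\to Q_\mu$ is injective in reduced homology, and finitely many such steps lead from $0$ to $1$.

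\medskip\noindent\textit{Step 3: $Q_0$ and $Q_1$ have the homotopy types of spheres.}
Let $i\in\{0,1\}$ and write $g_i(z)=\frac12\langle Sz,z\rangle$ with $S$ symmetric. We have $\nabla\varphi(z)=-\theta(|z|)z$, where $\theta\geq0$ vanishes outside $(\rho,r)$. Testing the second inequality in \eqref{hyp} on eigenvectors of $S$, we see that every eigenvalue of $S$ is larger in modulus than every value of $\theta$. In particular, $g_i$ is non-degenerate. Let $V$ and $W$ be the negative and the positive spectral subspace of $S$. For $v\in V$, $w\in W$ and $t\in[0,1]$,
\[
\frac{d}{dt}\psi^\pm_i(v+tw)=t\bigl(\langle Sw,w\rangle\mp\theta(|v+tw|)\,|w|^2\bigr)\geq0.
\]
Hence shrinking $w$ to $0$ deformation retracts $(N_i,M_i)$ onto $(N_i\cap V,M_i\cap V)$. Here $N_i\cap V=B\cap V$, as $g_i\leq0\leq\varphi$ on $V$. Along each ray in $V$ the function $\psi^+_i$ decreases strictly, from a positive value at $0$ to a negative value on $\partial B$. Its zero on the ray therefore depends continuously on the ray, and collapsing $M_i\cap V$ turns $B\cap V$ into a disc with its boundary collapsed. So $Q_i$ is homotopy equivalent to the sphere of dimension $\dim V=m(g_i)$.

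\medskip\noindent
The reduced homology of a sphere is non-zero exactly in its dimension. Steps 2 and 3 therefore give $m(g_0)=m(g_1)$.
\end{proof}

\noindent
We now apply the lemma to the restrictions of $f_\lambda$ to $E_n$. For $i=0,1$, let $q^n_i$ be the quadratic form $z\mapsto\langle L_iz,z\rangle$ on $E_n$.

\begin{prop}\label{galerkin}
Assume (H1) and (H2), and let $L_0$, $L_1$ be invertible. If \eqref{sys} has no bifurcation point in $(0,1)$, then for all large $n$ the forms $q^n_0$, $q^n_1$ are non-degenerate and $m(q^n_0)=m(q^n_1)$.
\end{prop}

\begin{proof}
We extend \eqref{sys} to $\lambda\in[-1,2]$ by keeping $A_\lambda$ constant on $[-1,0]$ and on $[1,2]$, and by taking the nonlinearity to be $(1+\lambda)G(0,\cdot,\cdot)$ and $(2-\lambda)G(1,\cdot,\cdot)$ there, respectively. This preserves (H1) and (H2). As $L_\lambda$ is invertible for $\lambda\notin(0,1)$, the extended family has no bifurcation point. After rescaling $[-1,2]$ to $I$, we may thus assume that $f_i(z)=\frac12\langle L_iz,z\rangle$ for $i=0,1$ and that there is no bifurcation point in $I$. By compactness of $I$, there is $r>0$ such that $\nabla f_\lambda(z)\neq0$ for $\lambda\in I$ and $0<\|z\|\leq r$.

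We claim that for each $\rho\in(0,r)$ there is $\delta(\rho)>0$ such that, for all large $n$,
\begin{equation}\label{lower}
\|P_n\nabla f_\lambda(z)\|\geq\delta(\rho),\qquad\lambda\in I,\quad z\in E_n,\quad\rho\leq\|z\|\leq r.
\end{equation}
If not, there are $n_j\to\infty$, $\lambda_j\to\lambda$ and $z_j\in E_{n_j}$ with $\rho\leq\|z_j\|\leq r$, converging weakly to some $z$, such that
\[
P_{n_j}\nabla f_{\lambda_j}(z_j)=Tz_j+P_{n_j}K(\lambda_j,z_j)\to0.
\]
By (F1), $Tz_j\to-K(\lambda,z)$ in norm. Hence $z_j\to z$ in norm, so that $\rho\leq\|z\|\leq r$ and $\nabla f_\lambda(z)=0$. This contradicts the choice of $r$.

Choose a non-increasing $C^1$ function $\chi$ which equals a constant $\varepsilon>0$ on $[0,r/2]$, vanishes on $[r,\infty)$ and satisfies $|\chi'|<\delta(r/2)$. Then choose $\rho\in(0,r/2]$ such that $|f_\lambda(z)|<\varepsilon$ for $\lambda\in I$ and $\|z\|\leq\rho$. Let $n$ be so large that \eqref{lower} holds for both $\rho$ and $r/2$, and put $g_\lambda=f_\lambda|_{E_n}$, whose gradient is $P_n\nabla f_\lambda$. The first inequality in \eqref{hyp} holds by the choice of $\rho$. The second holds for $\rho\leq\|z\|\leq r/2$ since $\nabla\varphi=0$ there, and for $r/2\leq\|z\|\leq r$ by the bound on $\chi'$. As $g_i=\frac12q^n_i$ for $i=0,1$, Lemma \ref{finite} proves the assertion.
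\end{proof}

\section{Bifurcation by comparison of quadratic forms}
As in \cite{W}, let $\alpha_\lambda$ be the smallest and $\beta_\lambda$ the largest number that occurs as an eigenvalue of $A_\lambda(x)$ for some $x\in\overline\Omega$. Thus
\begin{equation}\label{ab}
\alpha_\lambda|\xi|^2\leq A_\lambda(x)\xi\cdot\xi\leq\beta_\lambda|\xi|^2,\qquad x\in\overline\Omega,\quad\xi\in\mathbb{R}^2.
\end{equation}
The following theorem contains \cite[Thm.~4.2]{W}, where (A1)--(A4) are assumed and the inequalities in (i) and (ii) are strict.

\begin{theorem}\label{main}
Assume (H1) and (H2), and suppose that $0$ is the only solution of \eqref{lin} for $\lambda=0$ and for $\lambda=1$. If there are $k\in\mathbb{N}$ and $\sigma\in\{\kappa_k,-\kappa_k\}$ such that
\[
\text{(i)}\quad\beta_0\leq\sigma\leq\alpha_1\qquad\text{or}\qquad\text{(ii)}\quad\beta_1\leq\sigma\leq\alpha_0,
\]
then \eqref{sys} has a bifurcation point in $(0,1)$.
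\end{theorem}

\begin{proof}
Replacing $\lambda$ by $1-\lambda$ turns (ii) into (i), so we assume (i). Suppose that there is no bifurcation point in $(0,1)$, and fix $n\geq k$ for which the conclusion of Proposition \ref{galerkin} holds. By \eqref{ab}, the quadratic form
\[
q(z)=\langle Tz,z\rangle+\sigma\int_\Omega|z|^2\,dx,\qquad z\in E_n,
\]
satisfies $q^n_0\leq q\leq q^n_1$. In the basis $(e_j,\pm e_j)$, $j\leq n$, it is diagonal with entries $2(\sigma\pm\kappa_j)$, and at least one of these is zero. Hence there is a subspace of dimension $m(q)+1$ on which $q\leq0$, and therefore $q^n_0\leq0$. This subspace meets the positive spectral subspace of $q^n_0$ only in $0$. As $q^n_0$ is non-degenerate, the latter has codimension $m(q^n_0)$, and so $m(q^n_0)\geq m(q)+1$. On the other hand, $q\leq q^n_1$ implies $m(q^n_1)\leq m(q)$. Thus $m(q^n_0)>m(q^n_1)$, which contradicts Proposition \ref{galerkin}.
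\end{proof}

\begin{rem}
Suppose that $a,b,c$ do not depend on $x$ and that $L_0$, $L_1$ are invertible. The index which \cite[\S3]{W} assigns to the coefficients at $\lambda=i$ is half the signature of $q^n_i$ for large $n$, that is, $n-m(q^n_i)$. Hence Proposition \ref{galerkin} also yields \cite[Thm.~3.2]{W}: there is a bifurcation point if the indices at $\lambda=0$ and $\lambda=1$ differ.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ABH} P. Amster, P. Benevieri, J. Haddad, \textit{A global bifurcation theorem for critical values of $C^1$ maps in Banach spaces}, arXiv:1708.01340.

\bibitem{Conley} C. Conley, \textit{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{FPR} P.M. Fitzpatrick, J. Pejsachowicz, L. Recht, \textit{Spectral flow and bifurcation of critical points of strongly-indefinite functionals. Part I. General theory}, J. Funct. Anal. 162 (1999), 52--95.

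\bibitem{GIP} K. G\k{e}ba, M. Izydorek, A. Pruszko, \textit{The Conley index in Hilbert spaces and its applications}, Studia Math. 134 (1999), 217--233.

\bibitem{GM} D. Gromoll, W. Meyer, \textit{On differentiable functions with isolated critical points}, Topology 8 (1969), 361--369.

\bibitem{IR} M. Izydorek, K.P. Rybakowski, \textit{On the Conley index in Hilbert spaces in the absence of uniqueness}, Fund. Math. 171 (2002), 31--52.

\bibitem{JMW} J. Janczewska, M. M\"ockel, N. Waterstraat, \textit{Bifurcation for a class of indefinite elliptic systems by comparison theory for the spectral flow via an index theorem}, arXiv:2405.19473.

\bibitem{MW} J. Mawhin, M. Willem, \textit{Critical Point Theory and Hamiltonian Systems}, Springer, 1989.

\bibitem{PW} J. Pejsachowicz, N. Waterstraat, \textit{Bifurcation of critical points for continuous families of $C^2$ functionals of Fredholm type}, J. Fixed Point Theory Appl. 13 (2013), 537--560; arXiv:1307.1043.

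\bibitem{SW} J. Smoller, A.G. Wasserman, \textit{Bifurcation and symmetry-breaking}, Invent. Math. 100 (1990), 63--95.

\bibitem{Szulkin} A. Szulkin, \textit{Bifurcation for strongly indefinite functionals and a Liapunov type theorem for Hamiltonian systems}, Differential Integral Equations 7 (1994), 217--234.

\bibitem{W} N. Waterstraat, \textit{Spectral flow and bifurcation for a class of strongly indefinite elliptic systems}, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018); arXiv:1512.04109. Theorem numbers refer to the arXiv version.

\bibitem{YN} K.M. Yim, V. Nanda, \textit{Topological inference of the Conley index}, arXiv:2206.10198.
\end{thebibliography}

\end{document}
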